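# Discrete gap probabilities and recurrences of minimal order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borodin expressed the gap probabilities of the discrete Bessel and discrete ${}_2F_1$ kernels through discrete Painlevé II and V, for generic parameters. He asked whether, as in the continuous case, their first logarithmic derivative is algebraic in the Painlevé variables and satisfies a $\sigma$-form. We show that every finite difference version of this statement is false. More precisely, we find the least order of an algebraic recurrence for these probabilities, with no genericity assumption. It equals 4 for every poissonized Plancherel measure. For the z-measures it equals 4 if $z,z'\notin\mathbb Z$, and 0, 1 or 2 in the remaining cases. We extend the result to Schur measures whose symbol has $m$ branch points, where the least order is $2m$.

**Contents**

Introduction
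1. Order of a sequence
2. A class of linear difference systems
3. Fredholm determinant and the lower bound
4. Discrete Bessel kernel and dPII
5. Lax pair and the upper bound
6. Discrete ${}_2F_1$ kernel: the remaining parameters
7. Other discrete Painlevé equations

References

## Introduction

A gap probability $G(t)$ of random matrix theory is usually tied to a Painlevé equation in a strong sense. The derivative $(\ln G)'$ is a rational function of $t$ and the two Painlevé variables. It therefore satisfies a second order equation, the $\sigma$-form, and $G$ satisfies an equation of third order. This paper determines what becomes of these facts in the discrete setting.

For a function $w=\sum w_n\zeta^n$ on the unit circle put $D_k(w)=\det[w_{i-j}]_{i,j=1}^k$. Our two main objects are
$$
p_k=e^{-\eta^2}D_k\big(e^{\eta(\zeta+\zeta^{-1})}\big),\qquad
q_k=(1-\xi)^{zz'}D_k\big((1+\sqrt\xi\,\zeta)^z(1+\sqrt\xi/\zeta)^{z'}\big).
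\tag{0.1}
$$
They are the distribution functions of the first row of a random partition under the poissonized Plancherel measure and the z-measure, respectively.

Borodin [Bor, Theorem 1] proved that for generic $\eta$
$$
\frac{p_{k+1}p_{k-1}}{p_k^2}=1-x_k^2,\qquad x_{k+1}+x_{k-1}=\frac{kx_k}{\eta(x_k^2-1)};
\tag{0.2}
$$
see also [Bai], [AvM]. His Theorem 2 expresses, for generic $(z,z',\xi)$, a combination of $q_k,\dots,q_{k+3}$ through a solution $(x_k,y_k)$ of dPV. As $\xi\to1$, the sequence $q_k$ scales to a Painlevé V $\tau$-function $G(t)$, and this combination corresponds to the *third* logarithmic derivative of $G$. In the Introduction and §9 of [Bor] he asks for discrete analogs of the formulas for $t(\ln G)'$ and $(t(\ln G)')'$, and of the $\sigma$-form.

Later work reached the *second* logarithmic derivative. The ratio $q_{k+1}q_{k-1}/q_k^2$ is a rational function of the Painlevé variables, see Forrester and Witte [FW1] and, for a general theory, Arinkin and Borodin [AB]. Recurrences for more general symbols are given in [AvM] and [FW2], and a $q$-analog in [qZ]. These results provide upper bounds on the order of a recurrence. We know of no earlier lower bounds for the sequences (0.1).

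Define the *order* of a sequence $s_k$ as the least $d\ge0$ such that
$$
R(k,s_k,\dots,s_{k+d})=0\quad\text{for all large }k
$$
with a nonzero complex polynomial $R$. The parameters are fixed, so the coefficients of $R$ may depend on them in any way.

**Theorem 1.** *For every complex $\eta\ne0$, the sequences $p_{k+1}p_{k-1}/p_k^2$, $p_{k+1}/p_k$ and $p_k$ have orders exactly $2$, $3$ and $4$. With $u_k=1-p_{k+1}p_{k-1}/p_k^2$, the recurrence of order four is*
$$
\Big(u_{k+1}+u_{k-1}-\frac{k^2u_k}{\eta^2(1-u_k)^2}\Big)^2-4u_{k+1}u_{k-1}=0.
\tag{0.3}
$$
*Every relation between $k,p_{k-2},\dots,p_{k+2}$ is a multiple of the Laurent polynomial (0.3).*

**Theorem 2.** *Let $z,z'\in\mathbb C$ and $0<|\xi|<1$. The order of $q_k$ equals*
$$
\begin{cases}
4,&\text{if neither } z \text{ nor } z' \text{ is an integer},\\
2,&\text{if one of them is a positive integer and the other is not an integer},\\
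1,&\text{if both are positive integers},\\
0,&\text{if one of them is a nonpositive integer}.
\end{cases}
$$
*In the first case, $q_{k+1}q_{k-1}/q_k^2$ has order exactly $2$ and $q_{k+1}/q_k$ has order exactly $3$.*

The first case contains the whole principal and complementary series of z-measures. For these, Proposition 5.3 gives a recurrence in which no denominator ever vanishes. The case $z=-z'=\frac12$ is the diagonal spin correlation of the low temperature Ising model.

Borodin's question does not specify how to discretize the derivative, so we allow a wide class. Put $r_k=q_{k+1}/q_k$. By a *difference analog of the logarithmic derivative* we mean a finite sum
$$
s_k=\sum_i c_i(k)f_i(r_k,\dots,r_{k+n}),\qquad \sum_i c_i(k)\,\frac{d}{dx}f_i(x,\dots,x)\Big|_{x=1}\not\equiv0,
\tag{0.4}
$$
where the $c_i$ are rational and the $f_i$ are holomorphic near $(1,\dots,1)$. The inequality says that the first logarithmic derivative really enters. Examples are $k(q_{k+1}-q_k)/q_k$ and $k\ln(q_{k+1}/q_k)$, which imitate $t(\ln G)'$, and their first differences, which imitate $(t(\ln G)')'$.

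**Corollary 3.** *Let $z,z'\notin\mathbb Z$ and $0<|\xi|<1$. No sequence (0.4) satisfies an algebraic recurrence of second order. No such sequence is an algebraic function of $k$ and a solution $(x_k,y_k)$ of dPV, or of any other rational recurrence in two variables. The same holds for $p_k$ with any $\eta\neq0$.*

This concerns formulas at fixed parameters. Differentiation in $\xi$ is a different matter, and leads to a Painlevé VI Hamiltonian [FW1].

The method applies to more general Schur measures. Let
$$
w(\zeta)=\prod_{i=1}^{l}(1+\alpha_i\zeta)^{z_i}\prod_{j=1}^{l'}(1+\beta_j/\zeta)^{z'_j},\qquad
q_k=\prod_{i,j}(1-\alpha_i\beta_j)^{z_iz'_j}\,D_k(w),
\tag{0.5}
$$
where $l,l'\ge1$ and $0<|\alpha_i|,|\beta_j|<1$. Put $m=l+l'$, $z=\sum z_i$, $z'=\sum z_j'$, and let $t_1,\dots,t_m$ be the points $-1/\alpha_i$, $-\beta_j$.

**Theorem 4.** *Assume that*

* *none of the numbers $z_i,z'_j,z,z'$ is an integer;*
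* *$|\alpha_1|>|\alpha_i|$ and $|\beta_1|>|\beta_j|$ for $i,j>1$;*
* *the $m(m-1)$ ratios $t_i/t_j$, $i\ne j$, are pairwise distinct modulo roots of unity.*

*Then $q_{k+1}q_{k-1}/q_k^2$, $q_{k+1}/q_k$ and $q_k$ have orders exactly $2m-2$, $2m-1$ and $2m$.*

For $m=2$ the last two assumptions hold automatically, and we obtain the first case of Theorem 2. For larger $m$ some such assumption is needed. If $w$ is a function of $\zeta^2$, then $q_{k+1}q_{k-1}=q_k^2$ for odd $k$, and the order is at most 3.

The proofs start from the representation $q_k=\det(1-K_k)$. It shows that $q_{k+1}/q_k-1$ equals the density $K(k,k)$ up to a quadratically small error. A nonlinear relation therefore yields a homogeneous relation for the asymptotic series of the density. This series solves a linear difference system, and we compute its Galois group. The order exceeds that of the continuous theory because the density is a sum that cannot telescope: it tends to 0 at $+\infty$ and to 1 at $-\infty$. A valuation argument then passes from $q_{k+1}/q_k$ to $q_k$.

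Studying a nonlinear equation through the Galois group of a linearization is the idea of Morales and Ramis, carried over to mappings by Casale and Roques [CR]. The link between telescoping and transcendence goes back to Ostrowski and Kolchin, see [HS] for difference equations. Transcendence of solutions of a $q$-Painlevé equation was proved by other means in [Ni].

In §7 we show that the $\tau$-function of the general solution has order four throughout Sakai's classification. One point remains open. The sequence $q_k$ of (0.1) continues analytically to $\xi\in\mathbb C\setminus[1,\infty)$. For $|\xi|\ge1$ and $z,z'\notin\mathbb Z$ we prove that its order is 4 only outside a countable set of $\xi$ (Proposition 6.2). We do not know whether this set is empty.

## 1. Order of a sequence

Put $\mathbb F=\mathbb C(k)$ and $\widehat{\mathbb F}=\mathbb C((1/k))$, and let $\sigma$ be the shift $k\mapsto k+1$. We write $s_k\sim\hat s$ if $\hat s\in\widehat{\mathbb F}$ is the full asymptotic expansion of $s_k$ as $k\to+\infty$.

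Sequences that agree for large $k$ will be identified. They form an $\mathbb F$-algebra, whose units are the sequences with finitely many zeros. Call a finite family of sequences *free* if every nonzero polynomial in them over $\mathbb F$ is a unit. Fix a maximal ideal of the algebra, and let $\mathbb L\supset\mathbb F$ be its residue field. A free family has algebraically independent images in $\mathbb L$.

Call $U_k$ a *scale* if it is a unit and
$$
U_{k+1}/U_k\sim\mu\in\mathbb C[[1/k]],\qquad \mu\ne0,\quad|\mu(\infty)|<1.
$$
A scale decays at least exponentially. Moreover, the bounded sequence $\theta_k=U_k^{-1}\sum_{j>k}U_j$ has an asymptotic expansion. Indeed, $\theta_k=(U_{k+1}/U_k)(1+\theta_{k+1})$, and this equation has a formal solution because $\mu(\infty)\neq1$. The difference $\delta_k$ between $\theta_k$ and a long truncation of the formal solution is bounded and satisfies $\delta_k=(U_{k+1}/U_k)\delta_{k+1}+O(k^{-n})$. Iteration gives $\delta_k=O(k^{-n})$.

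Given a scale, take an indeterminate $T$ and extend $\sigma$ to $\widehat{\mathbb F}(T)$ by $\sigma T=\mu T$.

**Lemma 1.1.** *Let $U_k$ be a scale and $s_k/U_k\sim\hat s$. Assume that the elements $\sigma^j(T\hat s)$, $j\ge0$, generate a field of transcendence degree at least $n$ over $\mathbb F$. Then $s_k,\dots,s_{k+n-1}$ are free.*

*Proof.* If one shift of $T\hat s$ is algebraic over the preceding ones, then so are all later shifts. Hence the first $n$ shifts are algebraically independent. Write them as $T\hat s_j$, so that $s_{k+j}/U_k\sim\hat s_j$.

Let $R\ne0$ be a polynomial over $\mathbb F$, and let $R_d$ be its nonzero homogeneous component of lowest degree $d$. Since $U_k$ decays faster than any power of $k$,
$$
U_k^{-d}R(s_k,\dots,s_{k+n-1})\sim R_d(\hat s_0,\dots,\hat s_{n-1})\ne0.\qquad\square
$$

For any sequence $q_k$ which is a unit we write
$$
r_k=\frac{q_{k+1}}{q_k},\qquad \rho_k=\frac{r_k}{r_{k-1}}=\frac{q_{k+1}q_{k-1}}{q_k^2}.
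$$

**Lemma 1.2.** *Assume that $r_k,\dots,r_{k+d}$ are free and that $\rho_k$ has order at most $d$. Then $\rho_k$, $r_k$ and $q_k$ have orders exactly $d$, $d+1$ and $d+2$.*

*Proof.* The upper bounds follow by substituting into the relation for $\rho_k$ and clearing denominators. The family $r_k,\rho_{k+1},\dots,\rho_{k+d}$ is obtained from the given one by an invertible monomial change. So it is free, and so are its shifts. This gives the first two lower bounds.

Let $\mathbb K\subset\mathbb L$ be generated over $\mathbb F$ by all $\rho_{k+j}$, $j\ge1$. The relation for $\rho_k$ must contain its last variable, with a leading coefficient that is a unit. Hence $\mathbb K$ is algebraic over $\mathbb F(\rho_{k+1},\dots,\rho_{k+d})$, and $r_k$ is transcendental over $\mathbb K$. Choose a real valuation $v$ on $\mathbb L$ that is trivial on $\mathbb K$ and has $v(r_k)=1$. Then
$$
v(r_{k+j})=1,\qquad v(q_{k+j})=v(q_k)+j,\qquad j\ge0.
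\tag{1.1}
$$

A relation between $q_k,\dots,q_{k+d+1}$ can be rewritten as a nonempty finite sum
$$
\sum_{a,b}c_{ab}(k,\rho_{k+1},\dots,\rho_{k+d})\,r_k^a\,q_k^b=0
$$
with nonzero polynomials $c_{ab}$. Shift it by $j$ and pass to $\mathbb L$. The coefficients become nonzero elements of $\mathbb K$. Two terms must have equal valuations, so
$$
a+b\,v(q_{k+j})=a'+b'\,v(q_{k+j})\quad\text{for some }(a,b)\ne(a',b').
$$
Thus $v(q_{k+j})$ lies in a finite set independent of $j$, which contradicts (1.1). $\square$

## 2. A class of linear difference systems

We use the following facts about a system $\sigma y=\mathsf Ay$ with an invertible matrix over $\mathbb F$ or $\widehat{\mathbb F}$, see [PS, Chapters 1 and 2].

(a) The system has a Picard–Vessiot ring, whose field of constants is $\mathbb C$. The automorphisms of this ring that fix the base field and commute with $\sigma$ form an algebraic group $G$, acting faithfully on the solution space $\mathcal V$. Passing to solutions identifies the category generated by the system (under sums, tensor products, duals and subquotients) with the category of rational representations of $G$.

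(b) For a system over $\mathbb F$, the group $G/G^\circ$ is cyclic. The Picard–Vessiot ring over $\widehat{\mathbb F}$ contains the one over $\mathbb F$, and the group $\widehat G$ over $\widehat{\mathbb F}$ is a subgroup of $G$.

(c) The group of the system $\operatorname{diag}(\mu_i)$ consists of all $\operatorname{diag}(h_i)$ such that $\prod h_i^{n_i}=1$ whenever $\prod\mu_i^{n_i}=\sigma f/f$ for some $f$ in the base field.

In this section we make the following assumptions.

(1) $\mathsf A\in GL_m(\mathbb F)$, $m\ge2$, defines an irreducible system, and $\mathsf A^{\pm1}$ have no poles in $\mathbb Z$.

(2) Over $\widehat{\mathbb F}$ the system is equivalent to $\operatorname{diag}(\mu_1,\dots,\mu_m)$. There is a homomorphism $\chi:\widehat{\mathbb F}^\times\to\mathbb R$, vanishing on $1+k^{-1}\mathbb C[[1/k]]$, for which the numbers $\chi(\mu_i)-\chi(\mu_j)$, $i\ne j$, are pairwise distinct.

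(3) We are given traceless matrices $N_k$, $k\in\mathbb Z$, which decay exponentially as $k\to\pm\infty$ and satisfy $N_{k+1}=\mathsf A(k)N_k\mathsf A(k)^{-1}$. We are also given a linear form $\ell$ on $\mathfrak{sl}_m$, with coefficients in $\mathbb F$ having no poles in $\mathbb Z$. The sequence $U_{k+1}=\ell(N_k)$ satisfies $\sum_{k\in\mathbb Z}U_k\ne0$.

(4) $U_k$ is a scale, and $N_k/U_k$ has an asymptotic expansion $\widehat N$.

**Lemma 2.1.** *The group $G$ contains $SL(\mathcal V)$.*

*Proof.* We first show that $G=\widehat G\,G^\circ$. Otherwise, by (b), $G$ has a nontrivial character of finite order $n$ which is trivial on $\widehat G$. It corresponds to an equation $\sigma y=cy$, $c\in\mathbb F^\times$, with $c^n=\sigma f/f$ for some $f\in\mathbb F^\times$. The orders of zeros and poles of $c$ then sum to zero on each coset of $\mathbb Z$, so $c=c(\infty)\,\sigma g/g$ with $g\in\mathbb F^\times$. Triviality over $\widehat{\mathbb F}$ gives $c(\infty)=1$. Hence the character is trivial, a contradiction.

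The rest is a simple form of Gabber's torus argument, cf. [Kat, Chapter 1]. Take the basis $v_i$ of $\mathcal V$ coming from (2), in which $\widehat G$ is diagonal. By (c), the Lie algebra $\mathfrak g$ of $G$ contains $\operatorname{diag}(\chi(\mu_i))$. Its adjoint action has distinct nonzero eigenvalues on the matrix units $E_{ij}$, $i\ne j$. So $\mathfrak g$ is spanned by diagonal matrices and some of the $E_{ij}$.

Fix $j$, and consider the span of $v_j$ and of all $v_i$ with $E_{ij}\in\mathfrak g$. It is $\mathfrak g$-stable, because $[E_{hi},E_{ij}]=E_{hj}$ for $h\neq j$. It is also $\widehat G$-stable, hence $G$-stable. By irreducibility it equals $\mathcal V$. Thus all $E_{ij}$ with $i\neq j$ lie in $\mathfrak g$. $\square$

**Theorem 2.2.** *Put $S_k=\sum_{j>k}U_j$. Let $c_0,\dots,c_n\in\mathbb F$ satisfy $\sum c_j\ne0$, and let*
$$
s_k=\sum_{j=0}^n c_j(k)S_{k+j}+O(k^{-\infty}U_k).
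$$
*Then $s_k,\dots,s_{k+2m-2}$ are free.*

*Proof.* The pair $(N_k,S_k)$ solves the system
$$
\sigma N=\mathsf AN\mathsf A^{-1},\qquad \sigma S=S-\ell(N),\qquad N\in\mathfrak{sl}_m.
\tag{2.1}
$$
Its solution space $\widetilde{\mathcal V}$ fits into an exact sequence $0\to\mathbb C\to\widetilde{\mathcal V}\to\mathfrak{sl}(\mathcal V)\to0$.

**Step 1.** The system (2.1) does not split. A splitting would be a linear form $\lambda$ on $\mathfrak{sl}_m$, with coefficients in $\mathbb F$, such that
$$
(\sigma\lambda)(\mathsf AN\mathsf A^{-1})=\lambda(N)-\ell(N).
$$
By (1) and (3), $\lambda$ is regular at an integer $k$ if and only if it is regular at $k+1$. It has finitely many poles, so it has none in $\mathbb Z$. Substitute $N=N_k$ and sum over $k\in\mathbb Z$. The terms with $\lambda$ telescope to zero, and we get $\sum U_k=0$, contrary to (3).

**Step 2.** Let $\widetilde G$ be the group of the direct sum of $\sigma y=\mathsf Ay$ and (2.1). It maps onto $G$, and the kernel is a $G$-stable subspace of $\operatorname{Hom}(\mathfrak{sl}(\mathcal V),\mathbb C)$. By Lemma 2.1, the kernel is either zero or the whole space. If it were zero, $\widetilde G$ would be reductive and (2.1) would split. So it is the whole space.

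A nonzero adjoint orbit in $\mathfrak{sl}_m$ has dimension at least $2m-2$. Therefore any vector of $\widetilde{\mathcal V}$ with nonzero $N$-component has a $\widetilde G$-orbit of dimension at least $2m-1$.

**Step 3.** Let $S_k/U_k\sim\widehat S$. We claim that the entries of $T\widehat N$, together with $T\widehat S$, generate a field of transcendence degree at least $2m-1$ over $\mathbb F$.

The ideal $I$ of their relations is homogeneous, since $T$ is transcendental over $\widehat{\mathbb F}$. Take a Picard–Vessiot ring over $\widehat{\mathbb F}$ for the systems of Step 2 together with the equation $\sigma e=\mu e$. Then $y=e\,(\widehat N,\widehat S)$ lies in $\widetilde{\mathcal V}$, and $\widehat N\neq0$ because $\ell(\widehat N)=\mu$. The ideal $I$ vanishes at $y$, hence on $\widetilde Gy$.

Now pass to a residue field of the Picard–Vessiot ring. The fundamental matrix remains invertible, so the zero set of $I$ contains the image of the orbit under an invertible linear map. By Step 2 it has dimension at least $2m-1$, as claimed.

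**Step 4.** By (2.1), $\sigma$ acts on the space of $\mathbb F$-linear forms in $(N,S)$. The forms in $N$ alone make up a stable subspace of codimension one. It is irreducible by Lemma 2.1, and it has no stable complement by Step 1. Hence the shifts of any form outside this subspace span the whole space.

The form $\sum c_j\sigma^jS$ lies outside the subspace, because its coefficient of $S$ is $\sum c_j$. Thus, if $s_k/U_k\sim\hat s$, the shifts of $T\hat s$ generate the field of Step 3. Lemma 1.1 completes the proof. $\square$

## 3. Fredholm determinant and the lower bound

In this section $w$ is either a symbol (0.5) satisfying the assumptions of Theorem 4, or the Bessel symbol $e^{\eta(\zeta+\zeta^{-1})}$ with $\eta\ne0$. In the second case we set $m=2$ and write $q_k$ for $p_k$.

Let $w=w^+w^-$ be the factorization into the factors containing $\zeta$ and $\zeta^{-1}$, respectively. Put
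$$
\phi=w^-/w^+,\qquad A_n=[\zeta^n]\,\phi,\qquad B_n=[\zeta^{-n}]\,\phi^{-1},\qquad U_n=A_nB_n.
$$
The formula of Geronimo–Case and Borodin–Okounkov ([GC], [BOk], [BW]) states that
$$
q_k=\det(1-K_k),\qquad K(i,j)=\sum_{n\ge1}A_{i+n}B_{j+n},
\tag{3.1}
$$
where $K_k$ is the restriction of $K$ to $\ell^2(\{k,k+1,\dots\})$. In the cases (0.1), $K$ is the discrete Bessel or discrete ${}_2F_1$ kernel, up to conjugation and a shift of the indices by $\frac12$.

Write $\zeta\phi'/\phi=V/W$. For (0.5) take $W=\prod(\zeta-t_i)$, so that $\deg V\le m$. For the Bessel symbol take $W=\zeta$ and $V=-\eta(1+\zeta^2)$. Let $W_j,V_j$ be the coefficients of these polynomials, and put
$$
L_j(n)=nW_j-V_j,\qquad C_n=[\zeta^{-n}]\,(W\phi)^{-1}.
$$
The differential equation for $\phi$ gives, for all $n\in\mathbb Z$,
$$
\sum_{j=0}^mL_j(n-j)A_{n-j}=0,\qquad \sum_{j=0}^mL_j(n)C_{n+j}=0,\qquad B_n=\sum_{j=0}^mW_jC_{n+j}.
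\tag{3.2}
$$
For (0.5) the extreme coefficients are $L_0(n)=W_0(n+z')$ and $L_m(n)=n+z$. For the Bessel symbol both equal $\eta$. In either case they have no integer zeros.

Hence the first recurrence can be written as
$$
\mathbf a_{k+1}=\mathsf A(k)\mathbf a_k,\qquad \mathbf a_k=(A_{k-m},\dots,A_{k-1})^t,
$$
where $\mathsf A$ is a companion matrix and $\mathsf A^{\pm1}$ have no poles in $\mathbb Z$.

**Lemma 3.1.** *The system $\sigma y=\mathsf Ay$ is irreducible over $\mathbb F$.*

*Proof.* Identify $\mathcal D=\mathbb C[k]\langle\sigma^{\pm1}\rangle$ with the ring of differential operators over $\mathbb C[\zeta^{\pm1}]$, by $k=\zeta\partial$ and $\sigma^{-1}=\zeta$. The recurrence becomes the operator $L=W\zeta\partial-V$. The module of linear forms of our system is the localization of $\mathcal D/\mathcal DL$ at the nonzero polynomials in $k$. So it suffices to prove that $\mathcal D/\mathcal DL$ is simple. This is well known, cf. [Kat, §2.9], and we recall the argument.

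Let $x=\zeta-t_i$, and let $\nu\notin\mathbb Z$ be the exponent of $\phi$ at $t_i$. Right multiplication by $L$ on $\mathcal D/x\mathcal D$ is triangular in the basis $\partial^j$, with diagonal entries $t_iW'(t_i)(j-\nu)\ne0$. So it is bijective. By the snake lemma, $x$ acts bijectively on $\mathcal D/\mathcal DL$. Therefore
$$
\mathcal D/\mathcal DL\cong\mathbb C[\zeta^{\pm1},W^{-1}]\,\phi.
$$
For the Bessel symbol there are no points $t_i$, and this is immediate.

Given a nonzero submodule, the Laurent polynomials $f$ for which it contains $f\phi$ form a nonzero ideal. Suppose its generator $f$ vanishes at some $t\neq0$, and put $g=\prod_{t_i\ne t}(\zeta-t_i)$. Then $(gf\phi)'/\phi$ belongs to the ideal and has a smaller order at $t$, since the exponent of $\phi$ at $t$ is zero or nonintegral. This is impossible. Hence the submodule contains the generator $\phi$. $\square$

**Proposition 3.2.** *The matrix $\mathsf A$ and the sequence $U_k=A_kB_k$ satisfy assumptions (1)–(4) of §2.*

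*Proof.* Assumption (1) has been verified.

(2) For (0.5), $\mathsf A(\infty)$ has the distinct nonzero eigenvalues $1/t_i$. So the system can be diagonalized order by order in $1/k$, with $\mu_i=t_i^{-1}+O(1/k)$. The quotient of $\mathbb C^\times$ by the roots of unity is a vector space over $\mathbb Q$. Choose a linear functional on it that separates the ratios $t_i/t_j$, and let $\chi(f)$ be its value on the leading coefficient of $f$.

For the Bessel symbol, the ratio of consecutive terms of a solution satisfies $\eta\mu(k)+k+\eta/\mu(k-1)=0$. Iteration gives two solutions in $\widehat{\mathbb F}$, with leading terms $-\eta/k$ and $-k/\eta$. They diagonalize the system, and we take for $\chi$ the order of vanishing at infinity.

(3) Let $\mathbf c_k$ be the row vector with entries $\sum_{n=k}^{i+m}C_nL_{n-i}(i)$, where $i=k-m,\dots,k-1$. Then
$$
\mathbf c_{k+1}\mathbf a_{k+1}-\mathbf c_k\mathbf a_k
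=A_k\sum_{j=1}^mL_j(k)C_{k+j}-C_k\sum_{j=1}^mL_j(k-j)A_{k-j}=0
$$
by (3.2). The computation holds for every solution of the first recurrence, so $\mathbf c_{k+1}\mathsf A(k)=\mathbf c_k$.

Put $N_k=\mathbf a_k\mathbf c_k$. It satisfies the required equation. It decays exponentially in both directions, since $\phi$ and $(W\phi)^{-1}$ are holomorphic near the unit circle. Its trace is constant, hence zero.

The vector $\mathbf c_k$ is related to $(C_k,\dots,C_{k+m-1})$ by a triangular matrix with diagonal entries $L_m(i)$. Thus, by (3.2), $A_{k+1}B_{k+1}$ is a linear form in $N_k$ whose coefficients have no integer poles. Finally,
$$
\sum_{k\in\mathbb Z}A_kB_k=[\zeta^0]\,(\phi\,\phi^{-1})=1.
$$

(4) For (0.5), Darboux's method shows that $A_k$, $B_k$, $C_k$ are equal to
$$
(-\alpha_1)^kk^{z_1-1},\qquad(-\beta_1)^kk^{z'_1-1},\qquad(-\beta_1)^kk^{z'_1}
$$
times asymptotic power series in $1/k$ with nonzero constant terms. For the Bessel symbol, $A_k=B_k=C_{k+1}=(-1)^kJ_k(2\eta)$, which is $(-\eta)^k/k!$ times such a series. In both cases (4) follows. $\square$

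**Proposition 3.3.** *For any sequence $s_k$ of the form (0.4), in particular for $s_k=r_k$, the sequences $s_k,\dots,s_{k+2m-2}$ are free.*

*Proof.* The operator $K_k$ is a product of two Hankel operators with Hilbert–Schmidt norms $O(|A_k|)$ and $O(|B_k|)$. Hence (3.1) gives $q_k=1-\operatorname{Tr}K_k+O(U_k^2)$. In particular, $q_k$ is a unit. Since $\operatorname{Tr}K_k-\operatorname{Tr}K_{k+1}=K(k,k)=S_k$, we obtain
$$
r_k=1+S_k+O(U_k^2).
$$
Expand (0.4) at $(1,\dots,1)$. The constant term lies in $\mathbb F$ and does not affect freeness. The rest has the form required in Theorem 2.2, and the condition $\sum c_j\ne0$ is the inequality in (0.4). $\square$

*Proof of Corollary 3.* By Proposition 3.3, $s_k,s_{k+1},s_{k+2}$ are free. This is the first assertion.

Suppose that $(x_k,y_k)$ solves a rational recurrence in two variables with nonvanishing denominators. Suppose also that for all large $k$ we have $P(k,x_k,y_k,s_k)=0$, where $P$ is a polynomial with $P(k,x_k,y_k,\cdot)\not\equiv0$. The coefficients of $P(k,x_k,y_k,\cdot)$ generate the unit ideal of the algebra of sequences. So the relation and its shifts remain nontrivial in $\mathbb L$. There $s_k,s_{k+1},s_{k+2}$ are all algebraic over $\mathbb F(x_k,y_k)$, which contradicts their algebraic independence. $\square$

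## 4. Discrete Bessel kernel and dPII

*Proof of Theorem 1.* For generic $\eta$ we have $u_k=x_k^2$ by (0.2), and squaring the recurrence twice gives (0.3) for $k\ge2$. After denominators are cleared, (0.3) is an identity between entire functions of $\eta$, so it holds for every $\eta\neq0$. Thus $\rho_k=1-u_k$ has order at most 2. Proposition 3.3 and Lemma 1.2 with $d=2$ give the three orders.

The left side of (0.3) is a monic quadratic in $u_{k+1}$ over the factorial ring $\mathbb C[k,p_{k-2}^{\pm1},\dots,p_{k+1}^{\pm1}]$, and $u_{k+1}$ is an affine function of $p_{k+2}$ with invertible slope. The discriminant equals
$$
\frac{16k^2u_{k-1}u_k}{\eta^2(1-u_k)^2}.
$$
This is not a square, so the quadratic is irreducible. If another relation were not divisible by it, their resultant in $p_{k+2}$ would give a nonzero relation of order at most 3. This has been excluded. $\square$

## 5. Lax pair and the upper bound

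Let $w$ be given by (0.5), with distinct $t_i$ and $z,z'\notin\mathbb Z$. The Lax pair below is the one for semiclassical weights on the circle, cf. [FW2]. We derive it because we need it for every value of the parameters.

If $D_k\ne0$, there are unique polynomials $\Phi_k=\zeta^k+\dots+a_k$ and $\Phi_k^*=b_k\zeta^k+\dots+1$ such that
$$
[\zeta^j](\Phi_kw)=0\quad(0\le j<k),\qquad[\zeta^j](\Phi_k^*w)=0\quad(0<j\le k).
$$
Whenever the determinants involved are nonzero, they satisfy the classical relations
$$
\binom{\Phi_{k+1}}{\Phi^*_{k+1}}=P_k\binom{\Phi_k}{\Phi_k^*},\qquad
P_k=\begin{bmatrix}\zeta&a_{k+1}\\ b_{k+1}\zeta&1\end{bmatrix},
\tag{5.1}
$$
$$
[\zeta^k](\Phi_kw)=[\zeta^0](\Phi^*_kw)=r_k,\qquad\rho_k=1-a_kb_k.
$$

**Proposition 5.1 (Lax pair).** *If $D_kD_{k+1}\ne0$, there is a $2\times2$ matrix polynomial $M_k(\zeta)$ of degree at most $m$ such that*
$$
\operatorname{Tr}M_k=W\,(k-\zeta w'/w),\qquad\det M_k(t_i)=0,
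$$
$$
\frac{M_k}{W}(0)=(k+z')\begin{bmatrix}1&-a_k\\0&0\end{bmatrix},\qquad
\frac{M_k}{W}(\infty)=\begin{bmatrix}k&0\\(k+z)b_k&-z\end{bmatrix},
$$
*and, as $\zeta\to0$ and $\zeta\to\infty$ respectively,*
$$
\frac{M_k^{21}}{W}=-(k+1+z')b_{k+1}\zeta+O(\zeta^2),\qquad
\frac{M_k^{12}}{W}=\frac{(k+1+z)a_{k+1}}{\zeta}+O(\zeta^{-2}).
\tag{5.2}
$$
*If also $D_{k+2}\ne0$, then*
$$
M_{k+1}P_k=P_kM_k+\zeta WP_k'.
\tag{5.3}
$$

*Proof.* Let subscripts denote parts of Laurent series, and put
$$
\Psi_k=\begin{bmatrix}\Phi_k&(\Phi_kw)_{\ge0}\\ \Phi_k^*&(\Phi_k^*w)_{>0}\end{bmatrix}
\begin{bmatrix}1&0\\0&1/w\end{bmatrix},\qquad M_k=\zeta W\,\Psi_k'\Psi_k^{-1}.
$$
By (5.1) and orthogonality, $\Psi_{k+1}=P_k\Psi_k$. This gives (5.3).

The first factor of $\Psi_k$ is holomorphic in $|\zeta|\le1$. Subtracting the first column of $\Psi_k$ from the second does not change $M_k$. It replaces the second column of the first factor by $-\big((\Phi_kw)_{<0},(\Phi_k^*w)_{\le0}\big)^t$, which is holomorphic in $|\zeta|\ge1$. By Liouville's theorem, the determinant of the first factor is $-r_k\zeta^k$. This gives the trace. It also shows that the only singularities of $\Psi_k'\Psi_k^{-1}$ in $\mathbb C^\times$ are simple poles at the $t_i$, with residues of rank at most one.

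Relation (5.1) and orthogonality also give
$$
[\zeta^{k+1}](\Phi_k^*w)=-b_{k+1}r_k,\qquad[\zeta^{-1}](\Phi_kw)=-a_{k+1}r_k.
$$
Hence, up to invertible holomorphic scalar factors, the columns near $0$ are
$$
\binom{a_k+O(\zeta)}{1},\qquad\zeta^{k+z'}\binom{1}{-b_{k+1}\zeta+O(\zeta^2)},
$$
and the modified columns near $\infty$ are
$$
\zeta^k\binom{1}{b_k+O(\zeta^{-1})},\qquad\zeta^{-z}\binom{-a_{k+1}\zeta^{-1}+O(\zeta^{-2})}{1}.
$$
Thus $M_k/W$ is regular at $0$ and $\infty$. Substituting these columns into $\zeta\Psi_k'=(M_k/W)\Psi_k$ gives the remaining formulas. $\square$

**Corollary 5.2.** *The sequence $\rho_k$ has order at most $2m-2$.*

*Proof.* Since $q_k\to1$, Proposition 5.1 applies for large $k$. Let $\mathcal X$ be the variety of pairs $(k,M)$, where $k\in\mathbb C$ and $M$ is a matrix polynomial of degree at most $m$ with the trace given above, such that
$$
M^{21}(0)=M^{22}(0)=0,\quad[\zeta^m]M^{12}=0,\quad[\zeta^m]M^{22}=-z,\quad W\mid\det M,\quad M^{12}M^{21}\not\equiv0.
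$$
The polynomial $M^{22}$ has $m-1$ undetermined coefficients. So does $\det M/(\zeta W)$, whose coefficient of $\zeta^{m-1}$ is $-kz$. These $2m-2$ numbers and $k$ determine $M^{11}$, $M^{22}$ and the product $M^{12}M^{21}$. So they determine $M$ up to finitely many orbits of conjugation by constant diagonal matrices. Each orbit is one-dimensional, and $\dim\mathcal X\le2m$.

By (5.2) and (5.3), the numbers $a_{k+1},b_{k+1}$ and the coefficients of $M_{k+1}$ are rational functions of $(k,M_k)$. The denominators are products of $k+1+z$, $k+1+z'$ and $\rho_{k+1}$, and the formulas commute with diagonal conjugation. Iterating, we obtain a map
$$
(k,M)\mapsto(k,\rho_{k+1},\dots,\rho_{k+2m-1})\in\mathbb C^{2m}.
$$
It is regular on an invariant open subset of $\mathcal X$ and constant on the orbits. Its image has dimension at most $2m-1$, so it lies in a hypersurface $R=0$.

For a large integer $k$, either $(k,M_k)$ belongs to this open subset, or $M_k^{12}M_k^{21}\equiv0$. In the second case $\rho_{k+1}=1$ by (5.2). Hence $(\rho_{k+1}-1)R=0$ for all large $k$. $\square$

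*Proof of Theorem 4.* Combine Proposition 3.3, Corollary 5.2 and Lemma 1.2 with $d=2m-2$. $\square$

For the z-measures, (5.3) gives a recurrence that needs no genericity. Recurrences for $a_k,b_k$ were found in [AvM] and [FW1]. The point of the form below is that one divides only by $\rho_k$, $k+1+z$ and $k+1+z'$.

**Proposition 5.3.** *Let $w=(1+\kappa\zeta)^z(1+\kappa/\zeta)^{z'}$ with $\kappa=\sqrt\xi$, $0<|\xi|<1$ and $z,z'\notin\mathbb Z$. Assume that no $q_k$ vanishes, as is the case whenever the z-measure is a probability measure. Put $\gamma_k=k(\kappa+\kappa^{-1})+\kappa(z+z')$. Then $q_{k+1}q_{k-1}/q_k^2=1-a_kb_k$ for $k\ge1$, where*
$$
a_0=b_0=1,\quad a_1=-w_{-1}/w_0,\quad b_1=-w_1/w_0,\quad e_0=\kappa z'+(1+z)a_1,
$$
*and for $k\ge1$*
$$
\begin{aligned}
(1-a_kb_k)e_k&=(1+a_kb_k)e_{k-1}-\gamma_ka_kb_k-(k-1+z')a_{k-1}b_k-(k-1+z)a_kb_{k-1},\\
(k+1+z)a_{k+1}&=(e_k+e_{k-1}-\gamma_k)a_k-(k-1+z')a_{k-1},\\
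(k+1+z')b_{k+1}&=(e_k+e_{k-1}-\gamma_k)b_k-(k-1+z)b_{k-1}.
\end{aligned}
$$

*Proof.* Here $W=\zeta^2+(\kappa+\kappa^{-1})\zeta+1$. Proposition 5.1 determines $M_k$ up to one number $e_k$:
$$
M_k=\begin{bmatrix}kW+z'+(\kappa z'-e_k)\zeta&(k+1+z)a_{k+1}\zeta-(k+z')a_k\\
(k+z)b_k\zeta^2-(k+1+z')b_{k+1}\zeta&(e_k-\kappa z)\zeta-z\zeta^2\end{bmatrix}.
$$
The value of $e_0$ follows from $M_0(1,1)^t=0$. Now use (5.3) with $k-1$ in place of $k$. The coefficient of $\zeta$ in the $(1,2)$ entry is the second equation. The coefficient of $\zeta^2$ in the $(2,1)$ entry is the third. The coefficient of $\zeta$ in the $(2,2)$ entry gives
$$
e_k-e_{k-1}=(k+1+z')a_kb_{k+1}-(k-1+z')a_{k-1}b_k.
$$
Eliminating $b_{k+1}$ by the third equation, we obtain the first. $\square$

## 6. Discrete ${}_2F_1$ kernel: the remaining parameters

From now on $q_k$ is given by (0.1). The first case of Theorem 2 has been proved.

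**Proposition 6.1.** *Theorem 2 holds if $z$ or $z'$ is an integer.*

*Proof.* The sequence $q_k$ is symmetric in $z,z'$, and (3.1) is valid for all $z,z'$. If $z$ is a nonpositive integer, then $A_n=0$ for $n>-z$. So $q_k=1$ for large $k$, and the order is 0.

Let $z$ be a positive integer. If $z'$ is also a positive integer, assume $z'\ge z$. Put
$$
\beta=z'-z+1,\qquad\omega_x=(1-\xi)^\beta\,\frac{(\beta)_x\,\xi^x}{x!},\qquad\Omega_n=\sum_{x\ge n}\omega_x,\qquad n=k+z.
$$
In the variables $\lambda_i+z-i$, the z-measure is the $z$-particle Meixner ensemble with weight $\omega$ [BOl, §4]. This identity of weights extends analytically to our complex parameters. Hence
$$
q_k=\det\Big[\sum_{0\le x<n}x^{i+j}\omega_x\Big]_{i,j=0}^{z-1}\Big/\det\Big[\sum_{x\ge0}x^{i+j}\omega_x\Big]_{i,j=0}^{z-1}.
$$

Define $(\mathcal Tf)(x)=xf(x)-\xi(x+\beta)f(x+1)$. Then
$$
(\mathcal Tf)(x)\,\omega_x=xf(x)\,\omega_x-(x+1)f(x+1)\,\omega_{x+1}.
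$$
The operator $\mathcal T$ raises the degree of a nonzero polynomial by exactly one. So $x^j=m_j+\mathcal Tf_j$ with a constant $m_j$ and a polynomial $f_j$, and
$$
\sum_{x\ge n}x^j\omega_x=m_j\Omega_n+nf_j(n)\,\omega_n.
$$
Setting $n=0$ shows that $m_j$ is the $j$th moment. It follows that
$$
q_k=\det\big((1-\Omega_n)I-\omega_nQ(n)\big)
\tag{6.1}
$$
for a $z\times z$ polynomial matrix $Q$. All shifts of $q_k$ thus lie in $\mathbb F[\omega_n,\Omega_n]$, and the order is at most 2.

Suppose $z'$ is a positive integer. Then $\omega_n,\Omega_n\in\xi^k\mathbb C[k]$, so the order is at most 1. By partial fractions, $A_kB_k$ is $\xi^k$ times a nonzero polynomial for large $k$. The same is then true of $\operatorname{Tr}K_k$, whose second difference is $A_{k+1}B_{k+1}$. By (3.1), Lemma 1.1 applies to $1-q_k$ with the scale $\xi^k$, and it excludes order 0.

Suppose $z'\notin\mathbb Z$. Take the scale $\omega_n$, and let $\Omega_n/\omega_n\sim\theta$. The series $f=\theta/n$ satisfies $\mathcal Tf=1$. We claim that $\theta$ is transcendental over $\mathbb F$.

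Otherwise, the normalized trace from the $\sigma$-stable field $\mathbb F(\theta)$ to $\mathbb F$ would give a rational solution of $\mathcal Tf=1$. It cannot be a polynomial, because $\mathcal T$ raises degrees. Consider its poles in one coset of $\mathbb Z$. The equation forces the rightmost pole to be $0$ and the leftmost to be $1-\beta$. This is impossible, since $\beta\notin\mathbb Z$.

By (6.1), $(1-q_k)/\omega_n\sim\hat s=z\theta+\operatorname{Tr}Q$, and $\hat s\neq0$. Since $\sigma(T\theta)=T\theta-T$, we have $(\sigma-1)(T\hat s)=cT$ with $c\in\mathbb F$. Here $c\ne0$, because $\mu(\infty)=\xi\ne1$. So the field generated by the shifts of $T\hat s$ contains $T$ and $\theta$, and has transcendence degree 2. Lemma 1.1 shows that the order is at least 2. $\square$

The proof of Theorem 2 is complete.

**Proposition 6.2.** *Fix $z,z'\notin\mathbb Z$. The analytic continuation of $q_k$ has order at most $4$ for all $\xi\in\mathbb C\setminus[1,\infty)$, and order exactly $4$ for all but countably many $\xi$.*

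*Proof.* Given $d,n,k_0$, form the matrix with rows indexed by $k\ge k_0$ whose columns are the monomials of degree at most $n$ in $k,q_k,\dots,q_{k+d}$. A relation of degree at most $n$ holds for $k\ge k_0$ exactly when all maximal minors vanish. The minors are analytic in $\xi$.

For $d=3$, Theorem 2 shows that each of these countably many matrices has a maximal minor that is not identically zero. For $d=4$, it shows that for one of the matrices all maximal minors vanish on an uncountable set, hence identically. $\square$

## 7. Other discrete Painlevé equations

Theorems 1 and 2 concern particular solutions. For the general solution of a discrete Painlevé equation, the number four has a short geometric explanation.

Let $F$ be a field of characteristic zero with an automorphism $\sigma$. Let $X$ be a smooth, projective, geometrically irreducible surface over $F$, and assume that $\sigma$ extends to an automorphism of the scheme $X$. It acts on $F(X)$ and on divisors so that $\operatorname{div}\sigma f=\sigma\operatorname{div}f$. Let $D$ be an invariant curve, and let $E$ be an irreducible curve with $j^{-1}\deg\sigma^jE\to\infty$. Let $\rho\in F(X)$ satisfy
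$$
\operatorname{div}\rho=\sigma E-2E+\sigma^{-1}E\quad\text{outside }D.
\tag{7.1}
$$

These data arise in Sakai's theory ([Sak], [KNY]) for additive, multiplicative and elliptic equations alike. There $F$ is a field of functions of the independent variable, and $D$ is the anticanonical curve, of class $\delta$. The translation by an element $\alpha$ of the symmetry root lattice, $\alpha\cdot\alpha<0$, acts on divisor classes by
$$
L\mapsto L+(L\cdot\delta)\alpha-\big(L\cdot\alpha+\tfrac12(\alpha\cdot\alpha)(L\cdot\delta)\big)\delta.
$$
An exceptional curve $E$ has $E\cdot\delta=1$, so the class of $\sigma E-2E+\sigma^{-1}E$ is $-(\alpha\cdot\alpha)\delta$. Hence the degrees grow quadratically, and $\rho$ exists. It plays the role of the second ratio of the $\tau$-function vanishing on $E$, cf. [AB].

**Theorem 7.1.** *Let $\tau\neq0$ belong to a field extension of $F(X)$ to which $\sigma$ extends as an automorphism, and let $\sigma\tau\cdot\sigma^{-1}\tau=\rho\,\tau^2$. Then $r=\sigma\tau/\tau$ is transcendental over $F(X)$. The elements $\tau,\sigma\tau,\sigma^2\tau,\sigma^3\tau$ are algebraically independent over $F$, and $\sigma^4\tau$ is algebraic over them.*

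*Proof.* We have $\sigma r=\sigma(\rho)\,r$. Suppose that $r$ is algebraic of degree $n$ over $F(X)$. The constant term $f$ of its minimal polynomial then satisfies $\sigma f=\sigma(\rho)^nf$. By (7.1), the divisor $Z=\operatorname{div}f-n(\sigma E-E)$ is invariant outside $D$. Hence $\sigma$ permutes the finitely many components of $Z$ and $D$, and
$$
\deg\sigma^jZ=-n\,(\deg\sigma^{j+1}E-\deg\sigma^jE)
$$
is bounded. This contradicts the growth of $\deg\sigma^jE$.

If $\tau$ were algebraic over $F(X)(r)$, the same argument would give a nonzero $f\in F(X)(r)$ with $\sigma f=r^nf$, $n\ge1$. This is impossible, because $\sigma$ preserves the degree in $r$.

We have $F(\tau,\dots,\sigma^3\tau)=F(\tau,r,\sigma\rho,\sigma^2\rho)$, and $F(X)$ has transcendence degree 2. So it remains to show that $\rho$ and $\sigma\rho$ are algebraically independent over $F$.

If they are not, the algebraic closure $F_1$ of $F(\rho)$ in $F(X)$ is a $\sigma$-stable function field of a curve, and $[F_1:F(\sigma^j\rho)]$ does not depend on $j$. Restriction to a general hyperplane section shows that the zero divisor on $X$ of a nonconstant $f\in F_1$ has degree proportional to $[F_1:F(f)]$. Thus the zero divisors of the functions $\sigma^j\rho$ have constant degree. But the zero divisor of $\sigma^j\rho$ contains $\sigma^{j+1}E$, a contradiction. $\square$
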